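\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ku}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BV}{\mathfrak{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}

\begin{document}

\title{Noetherian Nichols algebras over groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

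\begin{abstract}
We determine the Noetherian Nichols algebras over finite groups of odd order in characteristic zero. They are those with commutative support and finite root system. Consequently, a finitely generated Nichols algebra over such a group is Noetherian if and only if it has finite Gelfand--Kirillov dimension. The main tool is a reduction theorem valid for every finite group. It builds a Yetter--Drinfeld module over a subgroup out of elements of degrees one and two, and shows that the new Nichols algebra inherits the ascending chain condition.
\end{abstract}

\maketitle

\section{Introduction}

A basic open problem about infinite-dimensional Hopf algebras is to decide which of them are Noetherian, and how this property is related to growth; see \cite{BG,A-survey,AHV-noeth}. It is difficult even for enveloping algebras, as the case of the Witt algebra shows \cite{SW}. For pointed Hopf algebras, the first objects to understand are the Nichols algebras $\BV(V)$ of Yetter--Drinfeld modules $V$ over a group $G$. For finite $G$ the question reads:
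\begin{center}
\emph{does a Noetherian Nichols algebra have finite Gelfand--Kirillov dimension?}
\end{center}

When $V$ is decomposable, one can use reflections and the Weyl groupoid \cite{H-weyl,AHS}. When $V$ is simple, one usually looks for a decomposable braided subspace, but there need not be any. This already happens for the non-abelian group of order $21$. For the question of finite dimensionality, this obstacle was overcome in \cite{HMV,AHV-odd} by reduction modulo a prime. That method gives lower bounds for the dimensions of the homogeneous components. It does not lift chains of ideals to characteristic zero.

In this article we answer the question affirmatively for all groups of odd order, by an argument that stays over the ground field. We do not settle it for groups of even order.

\subsection{Main results}

Let $\ku$ be an algebraically closed field of characteristic zero. The support of a Yetter--Drinfeld module $V=\bigoplus_{x\in G}V_x$ is $\supp V=\{x\in G\mid V_x\neq0\}$.

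\begin{theorem}\label{teo:main}
Let $G$ be a finite group of odd order and $V$ a finite-dimensional Yetter--Drinfeld module over $\ku G$. The following are equivalent:
\begin{enumerate}
\item $\BV(V)$ is left or right Noetherian.
\item $\GK\BV(V)<\infty$.
\item The elements of $\supp V$ commute with each other, so that $V$ is of diagonal type, and the root system of $V$ is finite.
\end{enumerate}
In this case $\BV(V)$ is the braided tensor product of a quantum affine space and a finite-dimensional Nichols algebra.
\end{theorem}

A connected graded Noetherian algebra is finitely generated, so the assumption $\dim V<\infty$ is automatic in (1). The braidings in (3) are classified in \cite{H-class}. Hence the theorem describes all Noetherian Nichols algebras over groups of odd order. It also gives an obstruction over arbitrary groups, and not only for Nichols algebras.

\begin{corollary}\label{cor:main}
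Let $G$ be any group and $R=\bigoplus_{n\geq0}R^n$ a connected graded Hopf algebra in the category of Yetter--Drinfeld modules over $\ku G$. Assume that $R$ is left or right Noetherian. If $x,y\in\supp R^1$ generate a finite group of odd order, then $xy=yx$.
\end{corollary}

\subsection{Sketch of the proof}

Suppose that $x,y\in\supp V$ do not commute, and put $g=xy$. Since $|G|$ is odd, the orbits $S$ of $x$ and $T$ of $y$ under conjugation by $g$ are disjoint. We consider the quadratic elements of $G$-degree $g$ whose coproducts involve only words with first letter in $S$ and second letter in $T$. They are not primitive. Nevertheless, on the common kernel $K$ of the skew-derivations attached to $T$, left multiplication by these elements and certain operators of order two satisfy the Leibniz rule of a Nichols algebra.

We then construct a projection $\BV(V)\to K$ that commutes with these multiplications. It allows us to embed the poset of right ideals of the new Nichols algebra into that of $\BV(V)$. The construction works with $\langle g\rangle$ replaced by a larger subgroup $H$, and the elements of $V$ with degree in $H$ can be added as further generators. This is Theorem \ref{teo:reduction}.

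We apply it three times. With $H=\langle g\rangle$ it determines the product of the eigenvalues of $x$ on $V_x$ and of $y$ on $V_y$. A second choice excludes that $\langle x,y\rangle$ is nilpotent of class two. In a minimal counterexample we may then assume that $x$ and $y$ are conjugate in $\langle x,y\rangle$. A third choice produces a generalized Dynkin diagram with a non-isolated vertex labelled $1$, which is impossible.

\subsection{Relations with earlier work}

Andruskiewitsch, Heckenberger and Vendramin proved that \emph{finite-dimensional} Nichols algebras over groups of odd order are of diagonal type \cite{AHV-odd}, building on \cite{HMV}. Theorem \ref{teo:main} contains that statement. Its proof uses neither positive characteristic nor the classification of Nichols algebras of semisimple modules over non-abelian groups. Finite Gelfand--Kirillov dimension over nilpotent groups is studied in \cite{A-nilp}, and Noetherianity of pointed Hopf algebras in \cite{AHV-noeth}. We claim no novelty for the diagonal case of Theorem \ref{teo:main}, which follows from \cite{AG,HS-duflo}; we include the argument for completeness.

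Proposition \ref{prop:projection} is a relative of the factorizations obtained with skew-derivations in \cite{G,MS,BLM}. The idea of extracting a Nichols algebra over a subgroup from components of degree greater than one appears in \cite{AAHLRV}. There it is realized by semisimplification in positive characteristic.

\subsection{Organization}

Section \ref{sec:conventions} fixes notation and recalls a freeness theorem. Section \ref{sec:diagonal} collects what we need about diagonal type. The reduction theorem is proved in Section \ref{sec:reduction}, and the main results in Section \ref{sec:odd}. The group of order $21$ serves as a running example.

\section{Conventions}\label{sec:conventions}

Our general reference is \cite{HS-book}. Groups are finite and Yetter--Drinfeld modules $V$ are finite-dimensional, except in Lemma \ref{le:free} and Corollary \ref{cor:main}. We write $\yd{G}$ for the category of Yetter--Drinfeld modules over $\ku G$. The braiding is $c(v\ot w)=x\cdot w\ot v$ for $v\in V_x$. Upper indices $n\in\N_0$ refer to the $\N_0$-grading and lower indices $h\in G$ to the $G$-grading. The group of $r$-th roots of unity is $\mu_r$.

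For $x\in G$, let $V^x\subset V^*$ be the space of functionals vanishing on $V_y$ for all $y\neq x$. For $T\subset G$ put $V^T=\bigoplus_{t\in T}V^t$. The group acts on $V^*$ by $(h\cdot f)(v)=f(h^{-1}\cdot v)$, and $h\cdot V^x=V^{hxh^{-1}}$.

\subsection{Skew-derivations}

Let $R$ be a connected graded Hopf algebra in $\yd{G}$ with $R^1=V$. For $f\in V^*$ define $\partial_f=(f\ot\id)\Delta_{1,n-1}$ on $R^n$. Then
\begin{align}\label{eq:leibniz}
\partial_f(ab)=\partial_f(a)\,b+a\,\partial_{h^{-1}\cdot f}(b),
\qquad
h\cdot\partial_f(b)=\partial_{h\cdot f}(h\cdot b)
\end{align}
for $h\in G$, $a\in R_h$ and $b\in R$. If $f\in V^x$, then $\partial_f(R_h)\subset R_{x^{-1}h}$.

For $R=\BV(V)$, the assignment $f\mapsto\partial_f$ extends to an action $\varphi\mapsto\partial_\varphi$ of the algebra $\BV(V^*)$. The pairing $\langle\varphi,b\rangle=\varepsilon(\partial_\varphi b)$ is graded, $G$-invariant and non-degenerate, and
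\begin{align}\label{eq:pairing}
\langle\varphi\psi,b\rangle=\langle\varphi,\partial_\psi b\rangle.
\end{align}
The map $\Delta_{1,1}:\BV^2(V)\to V\ot V$ is an injective morphism in $\yd{G}$. It sends $vw$ to $(\id+c)(v\ot w)$.

\subsection{Freeness}\label{subsec:free}

If a right Noetherian algebra is free as a left module over a subalgebra, then the subalgebra is right Noetherian, and symmetrically. Thus $\BV(V)$ is right (left) Noetherian if and only if $\BV(V)\#\ku G$ is. The antipode of the latter is bijective, so the two sides are equivalent and we simply say \emph{Noetherian}.

We will use Masuoka's theorem \cite{M}: \emph{a pointed Hopf algebra is free, on both sides, over any one-sided coideal subalgebra whose group-like elements form a group.}

\begin{lemma}\label{le:free}
Let $G$ be any group, $R$ a connected graded Hopf algebra in $\yd{G}$, and $A$ the subalgebra generated by a $G$-graded subspace of $R^1$. Then $R$ is free as a left and as a right $A$-module. On each side there is an $\N_0$-graded $A$-linear retraction $R\to A$.
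\end{lemma}

\begin{proof}
In $R\#\ku G$ we have $\Delta(v)=v\ot1+x\ot v$ for $v\in R^1_x$. So $A$ is a left coideal subalgebra whose only group-like element is $1$, and $R\#\ku G$ is free over $A$. On either side $R$ is a direct summand, hence projective. An $\N_0$-graded projective module over a connected graded algebra has a homogeneous basis. As $R^0=\ku$, we may assume that this basis contains $1$.
\end{proof}

\section{Nichols algebras of diagonal type}\label{sec:diagonal}

Let $W$ have a basis $w_1,\dots,w_\theta$ with $c(w_i\ot w_j)=q_{ij}w_j\ot w_i$, where all $q_{ij}$ are roots of unity. We realize $W$ over a finite abelian group $\Gamma$. The \emph{diagram} of $W$ has vertices labelled $q_{ii}$, and an edge labelled $q_{ij}q_{ji}$ between $i\ne j$ whenever this scalar is not $1$. The positive roots are the $\N_0^\theta$-degrees of the generators of the PBW basis of \cite{K}. If the root system is finite, then so is that of any subdiagram. We need the following known facts.

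\begin{enumerate}
\item[(D1)] If $q_{ii}=1$ and $q_{ij}q_{ji}\neq1$, then $(\ad_cw_i)^n(w_j)\neq0$ for all $n$, and the root system is infinite \cite{R,H-weyl}.
\item[(D2)] Suppose that $W$ is of Cartan type, that is, $q_{ii}\neq1$ and $q_{ij}q_{ji}$ is a power of $q_{ii}$ for all $i,j$. If the root system is finite, then the Cartan matrix is of finite type \cite{H-weyl}. In particular, the diagram has no cycles.
\item[(D3)] Suppose that $\theta=2$, the diagram is connected, its labels have odd order and the root system is finite. By \cite[Table 1]{H-class}, up to exchanging the vertices, $(q_{11},q_{12}q_{21},q_{22})$ is one of
\[
(q,q^{-1},q),\quad(q,q^{-2},q^2),\quad(q,q^{-3},q^3),\quad(\zeta,q^{-1},q),
\]
where $\zeta$ has order $3$.
\item[(D4)] If $\GK\BV(W)<\infty$, then the root system is finite \cite{AG}.
\item[(D5)] If $W$ admits all reflections, there is an injective order-preserving map from the morphisms of the Weyl groupoid with target $W$, with the right Duflo order, to the graded right coideal subalgebras of $\BV(W)$ in $\yd{\Gamma}$ \cite{HS-duflo}. The decomposability assumed there holds by the PBW theorem.
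\end{enumerate}

\begin{proposition}\label{prop:diagonal}
The algebra $\BV(W)$ is Noetherian if and only if its root system is finite. In that case it is the braided tensor product of a quantum affine space and a finite-dimensional Nichols algebra, and $\GK\BV(W)<\infty$.
\end{proposition}

\begin{proof}
Assume that $\BV(W)$ is Noetherian. Let $K_i$ be the subalgebra generated by all $(\ad_cw_i)^n(w_j)$ with $j\neq i$ and $n\geq0$. Then $\BV(W)\simeq K_i\#\BV(\ku w_i)$. So $K_i$ is Noetherian, hence finitely generated. For degree reasons, a non-zero $(\ad_cw_i)^n(w_j)$ does not lie in the square of the augmentation ideal of $K_i$. Thus these elements vanish for large $n$, and the $i$-th reflection of $W$ is defined. Its Nichols algebra is $K_i\#\BV(\ku w_i^*)$ \cite{H-weyl,AHS}. This is a quotient of an Ore extension of $K_i$, so it is Noetherian too. By induction, $W$ admits all reflections.

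Suppose that the root system is infinite. Then the Weyl groupoid has morphisms of arbitrarily large length with target $W$ \cite[\S2]{CH}. K\"onig's lemma, applied to reduced expressions, gives an infinite ascending chain in the Duflo order. By (D5) we get a strictly ascending chain of graded right coideal subalgebras. Its union $E$ is not finitely generated. But $E\#\ku\Gamma$ is a right coideal subalgebra of $\BV(W)\#\ku\Gamma$. By \S\ref{subsec:free} it is Noetherian, and so is $E$. This is a contradiction.

Conversely, assume that the root system is finite. Write $W=W'\oplus W''$, where $W'$ is spanned by the $w_i$ with $q_{ii}=1$ and $W''$ by the others. The vertices of $W'$ are isolated by (D1). Hence $\BV(W')$ is a quantum affine space and $\BV(W)\simeq\BV(W')\underline{\ot}\BV(W'')$ \cite{G}. Every root of $W''$ becomes simple after a sequence of reflections, and reflections preserve the connected components of the diagram. By (D1), no PBW generator of $\BV(W'')$ has self-braiding $1$. So they all have finite height and $\dim\BV(W'')<\infty$. Thus $\BV(W)$ is a finite module over $\BV(W')$ on both sides, and the remaining claims follow.
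\end{proof}

The diagrams we will meet have a special form: the label of an edge is the product of the labels of its ends.

\begin{lemma}\label{le:rank two}
Let $a,b$ be roots of unity of odd order with $ab\neq1$. Suppose that the diagram $(a,ab,b)$ has a finite root system. Then, up to exchanging $a$ and $b$, one of the following holds:
\[
b=a\text{ has order }3,\qquad b=a^2\text{ and }a\text{ has order }5,\qquad b=a^3\text{ and }a\text{ has order }7.
\]
\end{lemma}

\begin{proof}
The first three triples in (D3) give $q^3=1$, $q^5=1$ and $q^7=1$, respectively. The last gives $q^2=\zeta^{-1}=\zeta^2$, so $q=\zeta$ because the orders are odd. In all cases $q\neq1$, since $ab\neq 1$.
\end{proof}

\begin{lemma}\label{le:coset}
Let $r\geq3$ be odd, $\lambda$ a root of unity of odd order and $\kappa\in\ku^\times$. Consider the diagram with one vertex labelled $a$ for each $a\in\Lambda=\lambda\mu_r\setminus\{\kappa\}$, and edge labels $ab$. If its root system is finite, then $\kappa=1$.
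\end{lemma}

\begin{proof}
A vertex $a$ is adjacent to all other vertices except possibly $a^{-1}$. By Lemma \ref{le:rank two} it has at most two neighbours: $a^2,a^3$ if it has order $5$, or $a^3,a^5$ if it has order $7$. If $b$ is a neighbour, then $a/b$ has the same order as $a$. Hence $r-1\leq|\Lambda|\leq4$.

If $r=5$, then $|\Lambda|=4$ and every vertex has two neighbours. So $\Lambda$ consists of the primitive fifth roots of unity. The diagram is then a square of Cartan type, contrary to (D2).

Therefore $r=3$, and there are no edges. This forces $\Lambda=\{a,a^{-1}\}$ with $a^2$ of order $3$. Since $a$ has odd order, it has order $3$. Thus $\lambda\mu_3=\mu_3$ and the removed element is $\kappa=1$.
\end{proof}

It is convenient to treat both finiteness conditions at once.

\begin{definition}
We call $V\in\yd{G}$ \emph{moderate} if $\BV(V)$ is Noetherian or has finite Gelfand--Kirillov dimension.
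\end{definition}

\begin{lemma}\label{le:subspace}
Let $V$ be moderate and $W\subset V$ a $G$-graded braided subspace of diagonal type. Then the root system of $W$ is finite.
\end{lemma}

\begin{proof}
The subalgebra generated by $W$ is $\BV(W)$. Apply Lemma \ref{le:free} and Proposition \ref{prop:diagonal} in the Noetherian case, and (D4) in the other.
\end{proof}

\begin{example}\label{ex:21}
Let $G$ be the group of order $21$ generated by the affine maps $x_i:t\mapsto2t-i$ of $\mathbb{F}_7$. Let $V$ have a basis $v_i\in V_{x_i}$, $i\in\mathbb{F}_7$, with $x_i\cdot v_j=v_{2j-i}$. The only proper non-zero $G$-graded braided subspaces are the lines $\ku v_i$, and their Nichols algebras are polynomial rings. So Lemma \ref{le:subspace} gives no information about $V$.
\end{example}

\section{Reduction to a subgroup}\label{sec:reduction}

In this section $G$ is an arbitrary finite group, $V\in\yd{G}$ and $\BV=\BV(V)$.

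\subsection{A projection}

Let $H$ be a subgroup of $G$ and $T\subset G$ a subset stable under conjugation by $H$. We do not assume that $T$ is a subrack. Set
\[
K=\{b\in\BV\mid\partial_f(b)=0\ \text{ for all }f\in V^T\}.
\]
This subspace is graded by $\N_0$ and by $G$. In general it is not a subalgebra. However, \eqref{eq:leibniz} shows that $K_gK\subset K$ for $g\in H$.

\begin{proposition}\label{prop:projection}
There is an $\N_0$-graded projection $P:\BV\to K$ such that
\[
P(ab)=aP(b)\qquad\text{for all }g\in H,\ a\in K_g,\ b\in\BV.
\]
\end{proposition}

\begin{proof}
Let $\cD$ be the subalgebra of $\BV(V^*)$ generated by $V^T$. By Lemma \ref{le:free} there is a graded right $\cD$-linear retraction $\pi:\BV(V^*)\to\cD$. The group $H$ acts by algebra automorphisms preserving $\cD$. After averaging, we may assume that $\pi$ is $H$-linear.

Let $C=(\ker\pi)^\perp\subset\BV$. This is an $\N_0$-graded $H$-stable subspace containing $1$, with $\dim C^n=\dim\cD^n$. By \eqref{eq:pairing}, it is stable under $\partial_f$ for $f\in V^T$. An element of $C\cap K$ of positive degree is orthogonal to both $\cD$ and $\ker\pi$. Hence $C\cap K=\ku1$.

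Define a graded linear map
\[
m:K\ot C\longrightarrow\BV,\qquad m(k\ot d)=k\,(h^{-1}\cdot d)\quad\text{for }k\in K_h,\ d\in C.
\]
By \eqref{eq:leibniz}, $\partial_f\circ m=m\circ(\id\ot\partial_f)$ for $f\in V^T$. If $\ker m$ were non-zero, its non-zero elements of lowest degree would be killed by all these $\id\ot\partial_f$. They would then lie in $K\ot1$, where $m$ is injective. So $m$ is injective.

To prove surjectivity, choose any graded projection $p:\BV\to K$. For $0\neq b\in\BV^n$, applying operators $\partial_f$ with $f\in V^T$ for as long as the result is non-zero gives a homogeneous $\varphi\in\cD$ with $0\neq\partial_\varphi b\in K$. Hence
\[
\BV^n\longrightarrow\bigoplus_{j=0}^n\operatorname{Hom}(\cD^j,K^{n-j}),\qquad b\longmapsto\bigl(\varphi\mapsto p(\partial_\varphi b)\bigr)
\]
is injective. So $\dim\BV^n\leq\dim(K\ot C)^n$, and $m$ is bijective.

Put $P=(\id\ot\varepsilon)\circ m^{-1}$. For $g\in H$, $a\in K_g$ and $k\in K_h$ we have $ak\in K_{gh}$, and therefore
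\[
a\,m(k\ot d)=ak\,\bigl((gh)^{-1}g\cdot d\bigr)=m(ak\ot g\cdot d).
\]
Since $\varepsilon(g\cdot d)=\varepsilon(d)$, the map $P$ has the required property.
\end{proof}

\subsection{The reduced module}

\begin{definition}
A \emph{reduction datum} $(H,S,T)$ consists of a subgroup $H\leq G$ and subsets $S,T\subset G$ stable under conjugation by $H$, such that $H$, $S$ and $T$ are pairwise disjoint. Given such a datum, we set
\[
Y=\bigoplus_{s\in S,\ t\in T,\ st\in H}V_s\ot V_t,\qquad
U'=\bigoplus_{z\in H}V_z,\qquad
U''=\{u\in\BV^2\mid\Delta_{1,1}(u)\in Y\}.
\]
The \emph{reduced module} is $U=U'\oplus U''\subset\BV$.
\end{definition}

The subspace $U$ is $H$-stable and $G$-graded, with degrees in $H$. Thus $U\in\yd{H}$. Also $U\subset K$, because $T$ is disjoint from $H$ and $S$.

\begin{lemma}\label{le:operators}
There are operators $D_\varphi$ on $\BV$, depending linearly on $\varphi\in U^*$ and strictly lowering the $\N_0$-degree, such that
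\begin{align}\label{eq:D}
D_\varphi(uk)=\varphi(u)\,k+u\,D_{g^{-1}\cdot\varphi}(k)
\qquad\text{for all }g\in H,\ u\in U_g,\ k\in K.
\end{align}
\end{lemma}

\begin{proof}
For $\varphi\in(U')^*=V^H$ put $D_\varphi=\partial_\varphi$. This operator kills $U''$, since $H\cap S=\emptyset$. So \eqref{eq:D} follows from \eqref{eq:leibniz}.

Identify $Y^*$ with $\bigoplus V^s\ot V^t$ by $(f\ot f')(v\ot w)=f(v)f'(w)$. For $\omega=f\ot f'\in V^s\ot V^t$, where $s\in S$, $t\in T$ and $st\in H$, put $D_\omega=\partial_{f'}\partial_f$, and extend linearly to $Y^*$. Let $u\in U_g$ and $k\in K$. Then $\partial_{f'}(u)=0$, and $\partial_f(u)$ has $G$-degree $s^{-1}g$. Two applications of \eqref{eq:leibniz} give
\[
D_\omega(uk)=D_\omega(u)\,k+\partial_f(u)\,\partial_{g^{-1}s\cdot f'}(k)+u\,D_{g^{-1}\cdot\omega}(k).
\]
Now $g^{-1}s=ht^{-1}$ with $h=g^{-1}st\in H$. Hence $g^{-1}s\cdot f'\in V^{hth^{-1}}\subset V^T$, and the middle term vanishes. Moreover, $D_\omega(u)=0$ for $u\in U'$, while $D_\omega(u)=\omega(\Delta_{1,1}u)$ for $u\in U''$.

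The transpose $Y^*\to(U'')^*$ of $\Delta_{1,1}$ is surjective and $H$-linear. Choose an $H$-linear section $\sigma$ and put $D_\varphi=D_{\sigma(\varphi)}$ for $\varphi\in(U'')^*$.
\end{proof}

\begin{theorem}[Reduction]\label{teo:reduction}
Let $U$ be the reduced module of a reduction datum. If $\BV(V)$ is Noetherian, then so is $\BV(U)$. Moreover, $\GK\BV(U)\leq\GK\BV(V)$. In particular, if $V$ is moderate, then so is $U$.
\end{theorem}

\begin{proof}
We first construct a linear map $\Phi:\BV\to\BV(U)$ with
\begin{align}\label{eq:Phi}
\Phi(1)=1\qquad\text{and}\qquad\Phi(ub)=u\,\Phi(b)\quad\text{for all }u\in U,\ b\in\BV.
\end{align}
Let $E_\varphi=P\circ D_\varphi|_K:K\to K$. These operators lower the degree. By Proposition \ref{prop:projection} and Lemma \ref{le:operators},
\begin{align}\label{eq:E}
E_\varphi(uk)=\varphi(u)\,k+u\,E_{g^{-1}\cdot\varphi}(k)\qquad\text{for }u\in U_g,\ k\in K.
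\end{align}

Let $\Sh(U)=\bigoplus_nU^{\ot n}$ be the quantum shuffle algebra \cite{R}. It is a connected graded Hopf algebra in $\yd{H}$, with product $*$ and with deconcatenation as coproduct. The subalgebra generated by $U$ is $\BV(U)$. An element of $\Sh(U)$ killed by $\varepsilon$ and by all $\partial_\varphi$, $\varphi\in U^*$, is zero. Take dual bases $(u_i)$ of $U$ and $(\varphi_i)$ of $U^*$, and define $\Psi:K\to\Sh(U)$ by the finite sum
\[
\Psi(k)=\sum_{n\geq0}\ \sum_{i_1,\dots,i_n}\varepsilon\bigl(E_{\varphi_{i_n}}\cdots E_{\varphi_{i_1}}k\bigr)\,u_{i_1}\ot\cdots\ot u_{i_n}.
\]
Then $\Psi(1)=1$, $\varepsilon\Psi=\varepsilon$ and $\partial_\varphi\Psi=\Psi E_\varphi$.

We claim that $\Psi(uk)=u*\Psi(k)$ for $u\in U_g$ and $k\in K$. Both sides are killed by $\varepsilon$. By \eqref{eq:E}, and \eqref{eq:leibniz} for $\Sh(U)$,
\[
\partial_\varphi\bigl(\Psi(uk)-u*\Psi(k)\bigr)=\Psi(uk')-u*\Psi(k'),\qquad k'=E_{g^{-1}\cdot\varphi}(k).
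\]
So the claim follows by induction on the degree of $k$. Lemma \ref{le:free} gives a left $\BV(U)$-linear retraction $\rho:\Sh(U)\to\BV(U)$. The map $\Phi=\rho\,\Psi P$ satisfies \eqref{eq:Phi}.

Let $\alpha$ and $\beta$ be the algebra maps from the tensor algebra of $U$ to $\BV$ and to $\BV(U)$, respectively, that are the identity on $U$. By \eqref{eq:Phi},
\[
\Phi(\alpha(p)\,b)=\beta(p)\,\Phi(b)
\]
for all tensors $p$ and all $b\in\BV$. Given a right ideal $I$ of $\BV(U)$, the right ideal $\widetilde I=\alpha(\beta^{-1}(I))\,\BV$ therefore satisfies $\Phi(\widetilde I)=I$. Thus $I\mapsto\widetilde I$ preserves strict inclusions, which proves the first assertion. Finally, $\Phi$ restricts to a surjective algebra map from the image of $\alpha$ onto $\BV(U)$. This proves the second.
\end{proof}

\subsection{Weights of the reduced module}

The next lemma provides elements of $U''$.

\begin{lemma}\label{le:weights}
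Let $(H,S,T)$ be a reduction datum. Let $x\in S$ and $y\in T$ be elements of $\supp V$, and $\Gamma\leq H$ an abelian subgroup containing $g=xy$. Let $p$ be an eigenvalue of $x$ on $V_x$ and $q$ an eigenvalue of $y$ on $V_y$. Then there is a character $\chi$ of $\Gamma$ with the following property: if $\psi$ is a character of $\Gamma/C_\Gamma(x)$ and $\chi\psi(g)\neq pq$, then $U''_g$ contains a $\Gamma$-eigenvector of weight $\chi\psi$.
\end{lemma}

\begin{proof}
Take eigenvectors $v\in V_x$ and $w\in V_y$ for $p$ and $q$, and let $M\subset Y_g$ be the $\Gamma$-module generated by $v\ot w$. We have
\[
c^2(v\ot w)=gx^{-1}\cdot v\ot gy^{-1}\cdot w=(pq)^{-1}g\cdot(v\ot w).
\]
Both $c$ and $g$ commute with $\Gamma$, so $c^2=(pq)^{-1}g$ on $M$.

The space $M$ is the direct sum of the subspaces $M_\gamma=M\cap(V_{\gamma x\gamma^{-1}}\ot V)$ for $\gamma\in\Gamma/C_\Gamma(x)$, and $\Gamma$ permutes them by translation. Choose an eigenvector $\sum_\gamma\xi_\gamma\in M$, with $\xi_\gamma\in M_\gamma$, and call $\chi$ its weight. Then $\xi=\sum_\gamma\psi(\gamma)^{-1}\xi_\gamma$ is an eigenvector of weight $\chi\psi$. If $\chi\psi(g)\neq pq$, then $(\id+c)(\id-c)\xi$ is a non-zero multiple of $\xi$. So $\xi=\Delta_{1,1}(u)$ for a unique $u\in\BV^2$, and $u$ is the required vector.
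\end{proof}

\begin{example}\label{ex:21 bis}
In Example \ref{ex:21}, take $H=\langle x_0\rangle$, $S=\{x_1,x_2,x_4\}$ and $T=\{x_3,x_5,x_6\}$. Here $x_1x_3=x_0^2$ and $U'=\ku v_0$. The space $Y$ has the basis $v_1\ot v_3$, $v_2\ot v_6$, $v_4\ot v_5$, which $x_0$ permutes cyclically. Let $\zeta$ have order $3$. By Lemma \ref{le:weights} there is $0\neq u\in U''$ with $x_0\cdot u=\zeta u$. The subspace of $U$ spanned by $v_0$ and $u$ has diagram $(1,\zeta,\zeta^2)$. By (D1), Lemma \ref{le:subspace} and Theorem \ref{teo:reduction}, the algebra $\BV(V)$ is not Noetherian.
\end{example}

\section{Groups of odd order}\label{sec:odd}

From now on $G$ has odd order. In particular, all eigenvalues of its elements have odd order.

\subsection{Non-commuting pairs}

Every non-commuting pair gives a reduction datum.

\begin{lemma}\label{le:datum}
Let $x,y\in G$ with $xy\neq yx$, and put $g=xy$. Let $S$ and $T$ be the orbits of $x$ and $y$ under conjugation by $\langle g\rangle$. Then $(\langle g\rangle,S,T)$ is a reduction datum, and $|S|$ is odd and at least $3$.
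\end{lemma}

\begin{proof}
No element of $S\cup T$ commutes with $g$. So $S\cup T$ is disjoint from $\langle g\rangle$, and $|S|>1$. The number $|S|$ divides $|G|$, hence it is odd.

Suppose that $y=g^jxg^{-j}$ for some $j$, and put $d=g^jx$. Then
\[
dxd^{-1}=y\qquad\text{and}\qquad dyd^{-1}=g^j(gx^{-1})g^{-j}=gy^{-1}=x.
\]
So $d^2$ commutes with $x$. As $d$ is a power of $d^2$, we get $x=y$, which is absurd. Thus $S\cap T=\emptyset$.
\end{proof}

\begin{proposition}\label{prop:eigenvalues}
Let $V\in\yd{G}$ be moderate and $x,y\in\supp V$ with $xy\neq yx$. Then $pq=1$ for every eigenvalue $p$ of $x$ on $V_x$ and every eigenvalue $q$ of $y$ on $V_y$.
\end{proposition}

\begin{proof}
Let $U$ be the reduced module of the datum in Lemma \ref{le:datum}, and $r=|S|$. Apply Lemma \ref{le:weights} with $\Gamma=\langle g\rangle$. For each $a\in\chi(g)\mu_r\setminus\{pq\}$ we get $0\neq u_a\in U_g$ with $g\cdot u_a=au_a$. Since $c(u_a\ot u_b)=b\,u_b\ot u_a$, these vectors span a braided subspace with the diagram of Lemma \ref{le:coset}, for $\kappa=pq$. Its root system is finite by Theorem \ref{teo:reduction} and Lemma \ref{le:subspace}. Hence $pq=1$.
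\end{proof}

\begin{proposition}\label{prop:class two}
Let $V\in\yd{G}$ be moderate and $x,y\in\supp V$. If $e=yxy^{-1}x^{-1}$ commutes with $x$ and $y$, then $e=1$.
\end{proposition}

\begin{proof}
Suppose that $e\neq1$, and put $g=xy$. The orbits in Lemma \ref{le:datum} are $S=\langle e\rangle x$ and $T=\langle e\rangle y$. The subgroup $H=\langle g,e\rangle$ is abelian, so it does not meet $S\cup T$. Thus $(H,S,T)$ is a reduction datum. Since $ygy^{-1}=eg$, conjugation by $y$ preserves $H$, $S$ and $T$. Hence $y\cdot U''=U''$.

Apply Lemma \ref{le:weights} with $\Gamma=H$. The scalar $\chi\psi(g)$ takes $|S|\geq3$ values, so one of them, say $a$, differs from both $1$ and $pq$. We obtain $0\neq u\in U''_g$ with $g\cdot u=au$ and $e\cdot u=\eta u$ for some $\eta$. The vectors $u_j=y^j\cdot u$, for $j=0,1,2$, have the distinct degrees $e^jg$, and
\[
e^ig\cdot u_j=y^je^{i-j}g\cdot u=\eta^{i-j}a\,u_j.
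\]
So they span a braided subspace of $U$ whose diagram is a triangle, with vertices labelled $a$ and edges labelled $a^2\neq1$. Its root system is finite by Theorem \ref{teo:reduction} and Lemma \ref{le:subspace}. By Lemma \ref{le:rank two}, $a$ has order $3$. The triangle is then of Cartan type, contrary to (D2).
\end{proof}

\subsection{The support is commutative}

The remaining case follows the pattern of Example \ref{ex:21 bis}.

\begin{theorem}\label{teo:commutative}
If $V\in\yd{G}$ is moderate, then the elements of $\supp V$ commute with each other.
\end{theorem}

\begin{proof}
Suppose not. Choose non-commuting $x,y\in\supp V$ such that $L=\langle x,y\rangle$ has the least possible order.

\smallskip
\emph{Step 1. We may assume that $x$ and $y$ are conjugate in $L$.}
If the $L$-conjugates of $x$ commuted with each other, and likewise those of $y$, then $(yxy^{-1})x^{-1}=y(xy^{-1}x^{-1})$ would commute with $x$ and $y$. This is excluded by Proposition \ref{prop:class two}. So one of the two classes contains a non-commuting pair. It lies in $\supp V$ and generates $L$ by minimality. We replace $(x,y)$ by this pair.

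Now $x$ on $V_x$ and $y$ on $V_y$ have the same eigenvalues. By Proposition \ref{prop:eigenvalues} each of them has square $1$, and hence equals $1$. Thus every conjugate $z$ of $x$ acts trivially on $V_z$.

\smallskip
\emph{Step 2. A reduction datum.}
Put $g=xy$. Let $\bar L$ be a non-abelian quotient of $L$ all of whose proper quotients are abelian. Bars will denote images in $\bar L$. The derived subgroup $A$ of $\bar L$ is a minimal normal subgroup. It is abelian, since groups of odd order are solvable \cite{FT}. By Step 1, $\bar y\in A\bar x$, so $\bar L=A\langle\bar x\rangle$.

The image of the endomorphism $a\mapsto a\bar xa^{-1}\bar x^{-1}$ of $A$ is normal in $\bar L$, and it is non-trivial because $\bar L$ is not abelian. So it equals $A$. Hence the conjugacy class of $\bar x$ is the coset $A\bar x$. Let $\bar z$ be the square root of $\bar g$ in $\langle\bar g\rangle$. We have $\bar g\in A\bar x^2$, and square roots in $\bar L/A$ are unique. So $\bar z\in A\bar x$, and $\bar z$ is the image of an $L$-conjugate $z$ of $x$.

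The elements $\bar x$ and $\bar y$ do not commute, so Lemma \ref{le:datum} gives a reduction datum $(\langle\bar g\rangle,\bar S,\bar T)$ in $\bar L$. Its preimage $(H,S,T)$ in $L$ is a reduction datum in $G$, with $x\in S$, $y\in T$ and $g,z\in H$. The reduced module $U\in\yd{H}$ contains $V_z$. It is moderate by Theorem \ref{teo:reduction}.

\smallskip
\emph{Step 3. The elements $z$ and $g$ commute.}
The element $z$ has the eigenvalue $1$ on $U_z$. By Lemma \ref{le:weights}, with $\Gamma=\langle g\rangle$ and $p=q=1$, the element $g$ has an eigenvalue different from $1$ on $U_g$. Proposition \ref{prop:eigenvalues}, applied to $U\in\yd{H}$, shows that $zg=gz$.

\smallskip
\emph{Step 4. The contradiction.}
Let $\Gamma=\langle z,g\rangle$. Choose a $\Gamma$-eigenvector $v_0\in V_z$, of weight $\chi_0$ say. Then $\chi_0(z)=1$. Let $\chi$ be the character given by Lemma \ref{le:weights} for this $\Gamma$.

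The group $\Gamma/C_\Gamma(x)$ maps onto $Q=\langle\bar g\rangle/C_{\langle\bar g\rangle}(\bar x)$. The latter is cyclic of order $|\bar S|\geq3$, and it is generated by the image of $g$ as well as by that of $z$. So at most one character $\psi$ of $Q$ satisfies $\chi\psi(g)=1$, and at most one satisfies $\chi\psi(z)\chi_0(g)=1$. Choose a character $\psi$ satisfying neither equation. Lemma \ref{le:weights} gives an eigenvector $u\in U''_g$ of weight $\chi\psi$.

The vectors $v_0$ and $u$ span an $H$-graded braided subspace of $U$ of diagonal type. Its diagram has a vertex labelled $\chi_0(z)=1$ and an edge labelled $\chi\psi(z)\chi_0(g)\neq1$. By (D1) its root system is infinite. This contradicts Lemma \ref{le:subspace}.
\end{proof}

\subsection{Proof of Theorem \ref{teo:main} and Corollary \ref{cor:main}}

If (1) or (2) of Theorem \ref{teo:main} holds, then $V$ is moderate. By Theorem \ref{teo:commutative}, $\supp V$ generates an abelian group, so $V$ is of diagonal type. Its root system is finite by Lemma \ref{le:subspace}. This proves (3). Conversely, Proposition \ref{prop:diagonal} shows that (3) implies (1), (2) and the last assertion. \qed

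\smallskip

For Corollary \ref{cor:main}, put $L=\langle x,y\rangle$ and $V=\bigoplus_{h\in L}R^1_h\in\yd{L}$. By Lemma \ref{le:free}, the subalgebra $A$ of $R$ generated by $V$ is Noetherian on the same side as $R$. In particular, $\dim V<\infty$. Now $A$ is a connected graded Hopf algebra in $\yd{L}$ generated by $A^1=V$, so it maps onto $\BV(V)$. Hence $\BV(V)$ is Noetherian, and $xy=yx$ by Theorem \ref{teo:main}. \qed

\end{document}
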